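\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\mc}{\mathcal}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\kn}[1]{|\!|\!|#1|\!|\!|}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notat}[thm]{Notation}
\numberwithin{equation}{section}

\begin{document}

\title[Bases and Multipliers for Free Quantum Groups]{Schauder bases and radial multipliers for free orthogonal and free unitary quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Approximation properties, Schauder bases, quantum groups, completely bounded multipliers, Hankel matrices.}

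\begin{abstract}
We prove that the reduced C$^\ast$-algebras of $O_N^+$ and $U_N^+$ have Schauder bases for every $N\ge2$. The proof also applies to the reduced C$^\ast$-algebras of finitely generated free groups. We also determine the completely bounded radial multipliers of every free unitary quantum group and of every free orthogonal quantum group of quantum dimension greater than $2$: they are exactly those of the free groups. In particular, the projection onto the coefficients of length $n$ has completely bounded norm of exact order $n$.
\end{abstract}
\maketitle

\section{Introduction}

Fix $N\ge2$ and $F\in GL_N(\C)$. The \textit{free unitary quantum group} $U_F^+$ of Van Daele and Wang \cite{VW} is given by the universal C$^\ast$-algebra generated by the entries of a matrix $U=[u_{ij}]$ for which $U$ and $F\overline UF^{-1}$ are unitary, with coproduct $\Delta(u_{ij})=\sum_ku_{ik}\otimes u_{kj}$. When $F\overline F=\pm1$, the additional relation $U=F\overline UF^{-1}$ defines the \textit{free orthogonal quantum group} $O_F^+$. For $F=1$ one writes $U_N^+$ and $O_N^+$. We denote the reduced C$^\ast$-algebra and von Neumann algebra of such a quantum group $\G$ by $C(\G)$ and $L^\infty(\G)$.

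Extending Haagerup's work on free groups \cite{Ha}, Brannan \cite{Br} proved for $\G=O_N^+,U_N^+$ that $L^\infty(\G)$ has the Haagerup approximation property and that $C(\G)$ has the metric approximation property. Freslon \cite{Fr} obtained the completely contractive approximation property from a quadratic bound for the completely bounded norms of the length projections. De Commer, Freslon and Yamashita \cite{DFY} then proved both the Haagerup property and the completely contractive approximation property for all $F$, using a holomorphic family of multipliers.

Two questions go beyond these results. The first is whether the identity of $C(\G)$ can be approximated by the partial sum \textit{projections} of a Schauder basis. This is not a formal consequence, since there are Banach spaces with the bounded approximation property and no basis \cite{Sz}. Separable nuclear C$^\ast$-algebras have bases \cite{JNRX}. For $C^*_\lambda(\F_2)$, Liu and Ruan \cite{LR} constructed a completely bounded frame, but to our knowledge a basis was not known to exist. We prove the following.
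\begin{enumerate}
\item For all $N\ge2$, $C(O_N^+)$ and $C(U_N^+)$ have Schauder bases, with basis constants bounded independently of $N$. So does $C^*_\lambda(\F_k)$ for $2\le k<\infty$ (Theorem \ref{thm_basis}).
\end{enumerate}

The second question is which multipliers are available for approximation. For a sequence $\varphi=(\varphi(n))_{n\ge0}$, let $T_\varphi$ multiply the coefficients of length $n$ by $\varphi(n)$. On a free group, Haagerup, Steenstrup and Szwarc \cite{HSS} showed that this map is completely bounded if and only if the Hankel matrix
\[H_\varphi=[\varphi(i+j)-\varphi(i+j+2)]_{i,j\ge0}\]
is of trace class. Write $\|\varphi\|_{\mc S}$ for the completely bounded norm on $\F_\infty$. We show that the same criterion holds for free quantum groups.
\begin{enumerate}
\item[(2)] On every $O_F^+$ we have $\|T_\varphi\|_{cb}\le\|\varphi\|_{\mc S}$, and the constant $1$ is optimal. If the quantum dimension exceeds $2$, in particular if $N\ge3$, the two norms are equivalent (Theorem \ref{thm_orth}).
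\item[(3)] On every $U_F^+$ the two norms are equivalent. For $U_N^+$, $N\ge2$, the constants are absolute (Theorem \ref{thm_unit}).
\end{enumerate}
In particular, the quadratic bound of \cite{Fr} is replaced by the optimal linear one (Corollary \ref{cor_proj}). The bases in (1) are not shown to be completely bounded, and (1) is not proved for general $F$; see Remark \ref{rem_final}.

Section \ref{sec_prelim} collects the background. Section \ref{sec_general} gives a general criterion for the existence of a basis. Its starting point is Pisier's observation \cite{Pi} that non-injective algebras may still factor through matrices by maps which are merely bounded. Section \ref{sec_mult} treats radial multipliers, first in the orthogonal case, where the key is an exact identity for the Haar state of $SU_q(2)$, and then in the unitary case. Section \ref{sec_app} contains the applications to the reduced C$^\ast$-algebras.

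\section{Preliminaries and Notation}\label{sec_prelim}

Let $\mc A\subset C(\G)\subset L^2(\G)$ be the dense Hopf $\ast$-algebra, $\epsilon$ its counit and $h$ the Haar state. We put $\langle x,y\rangle=h(y^*x)$. The modular automorphism $\sigma$ of $\mc A$ satisfies $h(xy)=h(y\sigma(x))$. In suitable bases, an irreducible unitary corepresentation $[u_{ij}]$ of quantum dimension $d=\sum_i\rho_i$ satisfies
\begin{equation}\label{eq_schur}
\sigma(u_{ij})=\rho_i\rho_ju_{ij},\qquad h(u_{ij}u_{kl}^*)=\delta_{ik}\delta_{jl}\rho_j/d,
\end{equation}
where the $\rho_i$ are positive.

The irreducible corepresentations of $O_F^+$ are labeled by their \textit{length} $n\ge0$ and obey the fusion rules of $SU(2)$ \cite{Ba0}. Their characters are the self-adjoint, orthonormal elements $\chi_n=\mu_n(\chi_1)$, where $\mu_n(2\cos t)=\sin((n+1)t)/\sin t$. The law of $\chi_1$ is the semicircle law on $[-2,2]$.

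The irreducible corepresentations $U^g$ of $U_F^+$ are labeled by the words $g$ in two letters $u,\bar u$, and the length of $U^g$ is that of $g$. We have $U^g\boxtimes U^{g'}=U^{gg'}$ unless the last letter of $g$ is conjugate to the first letter of $g'$, and $U^u\boxtimes U^{\bar u}=U^{u\bar u}\oplus1$ \cite{Ba}.

In both cases, $\mc A_n$ is the finite dimensional space of coefficients of length $n$, $p_n$ is the orthogonal projection of $L^2(\G)$ onto $\mc A_n$, and $\ell=\sum_nnp_n$. The map $T_\varphi$ acts on $\mc A_n$ as the scalar $\varphi(n)$. If it is completely bounded on $C(\G)$, it extends normally to $L^\infty(\G)$ with the same completely bounded norm \cite[Section 2]{DFY}. The multiplier $(-1)^n$ is the automorphism $U\mapsto-U$.

To $O_F^+$ with $F\overline F=\pm1$ we attach $q\in[-1,1]$ with $q+q^{-1}=\mp\Tr(F^*F)$. For $U_F^+$ we scale $F$ so that $\Tr(F^*F)=\Tr((F^*F)^{-1})$, and let $q\in(0,1]$ be such that $q+q^{-1}$ is this number. The quantum dimension is then $|q|+|q|^{-1}\ge N$. Let $F_q$ be the $2\times2$ matrix with $O_{F_q}^+=SU_q(2)$. By \cite{BDV}, $O_F^+$ is monoidally equivalent to $SU_q(2)$, and $U_F^+$ to $U_{F_q}^+$. The norm $\|T_\varphi\|_{cb}$ is invariant under these equivalences \cite[Proposition 6.3]{Fr}.

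By \cite[Th\'eor\`eme 1]{Ba}, multiplying the fundamental matrix of $SU_q(2)$ by the generator of $C(\T)$ gives a state preserving embedding
\begin{equation}\label{eq_embed}
C(U_{F_q}^+)\subset C(\T)*_{\mathrm{red}}C(SU_q(2)).
\end{equation}
The coefficients of $U^g$ are sent to linear combinations of reduced words whose letters from $SU_q(2)$ have total length $|g|$. This follows by induction from the fusion rules; see \cite[Section 5.2]{Br}.

Let $\mc S$ be the space of sequences $\varphi$ for which $H_\varphi$ is of trace class. For $\varphi\in\mc S$ there are unique scalars $c_\pm$ with
\begin{equation}\label{eq_tel}
\varphi(n)=c_++c_-(-1)^n+\sum_{k\ge0}\big(\varphi(n+2k)-\varphi(n+2k+2)\big),
\end{equation}
and the series converges absolutely. Put $\|\varphi\|_{\mc S}=|c_+|+|c_-|+\|H_\varphi\|_1$, and $\|\varphi\|_{\mc S}=\infty$ for $\varphi\notin\mc S$. For $|z|<1$, the sequence $(z^n)$ has a Hankel matrix of rank one, and its norm is
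\[\kappa(z):=\frac{|1-z^2|}{1-|z|^2}\ge1.\]
We write $T_z$ for the corresponding multiplier. From now on, $C$ denotes an absolute constant. A constant $C_q$ depends only on $q$ and stays bounded for $|q|\le q_0$, whenever $q_0<1$.

\begin{thm}[\cite{HSS}]\label{thm_HSS}
The completely bounded norm of the radial multiplier $\varphi$ equals $\|\varphi\|_{\mc S}$ on $\F_\infty$, and is at most $\|\varphi\|_{\mc S}$ on each $\F_k$. For each $\varphi\in\mc S$ there is a measure $\nu$ on the open unit disc with
\[\varphi(n)=c_++c_-(-1)^n+\int z^n\,d\nu(z),\qquad\int\kappa\,d|\nu|\le C\|\varphi\|_{\mc S}.\]
\end{thm}

\begin{lem}\label{lem_smooth}
If $\psi\in C_c^\infty(\R)$, $r\ge1$ and $|\re\zeta|\le1/r$, then
\[\|(\psi(n/r)e^{-\zeta n})_n\|_{\mc S}\le C_\psi(1+|\zeta|r).\]
\end{lem}

\begin{proof}
Write $\psi(t)=\int g(s)e^{-(2+is)t}\,ds$ with $g$ a Schwartz function. For $\re\lambda>0$, the formula $1-e^{-2\lambda}=2\lambda\int_0^1e^{-2\lambda t}\,dt$ gives $\kappa(e^{-\lambda})\le|\lambda|/\re\lambda$. Apply this to $\lambda=\zeta+(2+is)/r$ and integrate.
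\end{proof}

\section{A Basis Criterion for Tracial C$^\ast$-Algebras}\label{sec_general}

A finite von Neumann algebra $(M,\tau)$ is \textit{Connes embeddable} if it has a trace preserving embedding into a tracial ultraproduct of matrix algebras.

\begin{thm}\label{thm_criterion}
Let $A$ be a separable, simple, unital, infinite dimensional C$^\ast$-subalgebra of a Connes embeddable $(M,\tau)$. Suppose that there are maps $T_k:M\to A$, $k\ge1$, such that:
\begin{enumerate}
\item each $T_k$ is a finite sum $x\mapsto\sum_j\tau(xy_j)e_j$ with $y_j\in M$ and $e_j\in A$;
\item $\|T_k\|\le c$, and $T_kx\to x$ for $x\in A$;
\item $T_kT_l=T_lT_k=T_k$ for $k<l$.
\end{enumerate}
Then $A$ has a Schauder basis whose constant is bounded in terms of $c$.
\end{thm}

We need two lemmas. Both use the fact that a finite dimensional subspace $E$ of a C$^\ast$-quotient $B/J$ has a linear lifting of norm at most $2$. Indeed, if $s$ is any linear lifting and $(e_\lambda)$ is an approximate unit of $J$, then $\|(1-e_\lambda)s(x)\|\to\|x\|$ uniformly on the unit sphere of $E$.

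The first lemma is a C$^\ast$-algebraic variant of the factorization in \cite{Pi}.

\begin{lem}\label{lem_factor}
For each $k$ there are a matrix algebra $G_k$ and maps $\alpha_k:A\to G_k$, $\beta_k:G_k\to A$ of norm at most $2c$, such that $\beta_k\alpha_k=T_k$ on $A$, and
\begin{equation}\label{eq_comm}
\alpha_kT_l=\alpha_k,\qquad T_l\beta_k=\beta_k\qquad(l\ge k+2).
\end{equation}
\end{lem}

\begin{proof}
Let $\pi$ be the quotient map from $\prod_iM_{n_i}$ onto an ultraproduct along $\mc U$ which contains $M$, and let $\mathbb E$ be the trace preserving expectation onto $M$. Put $E=T_k(A)$ and $E'=T_{k+1}(M)$, and let $\iota:E\to E'$ be the inclusion. Choose a lifting $s=(s_i)$ of $E$ with $\|s\|\le2$.

Write $T_{k+1}x=\sum_j\tau(xy_j)e_j$ with $e_j\in E'$, and lift each $y_j$ to a bounded sequence $(y_{j,i})_i$. Define $\Phi_i:M_{n_i}\to E'$ by $\Phi_i(b)=\sum_j\mathrm{tr}(by_{j,i})e_j$. For every bounded sequence $b=(b_i)$,
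\[\lim_{\mc U}\Phi_i(b_i)=T_{k+1}\mathbb E\pi(b).\]
Taking for $b_i$ a unit vector at which $\Phi_i$ attains its norm gives $\lim_{\mc U}\|\Phi_i\|\le c$. Taking $b=s(x)$ gives $\lim_{\mc U}\Phi_is_i=\iota$. Fix a projection $p:E'\to E$. For suitable $i$, the map
\[\beta_k=\Phi_i+(\iota-\Phi_is_i)(p\Phi_is_i)^{-1}p\Phi_i\]
is defined and has norm at most $2c$. It takes values in $E'$ and satisfies $\beta_ks_i=\iota$. Put $G_k=M_{n_i}$ and $\alpha_k=s_iT_k$.
\end{proof}

\begin{lem}\label{lem_absorb}
If $Y$ is the $c_0$-sum of a sequence of matrix algebras, then $A$ is isomorphic to $A\oplus Y$ as a Banach space, with an absolute bound on the isomorphism constant.
\end{lem}

\begin{proof}
Write $Y=\bigoplus_kM_{n_k}$. Choose pairwise orthogonal nonzero positive elements $a_{kj}\in A$, $k,j\ge1$, and put $B_{kj}=\overline{a_{kj}Aa_{kj}}$. Represent $A$ irreducibly on $H$. The hypotheses on $A$ imply that it contains no nonzero compact operator. Hence $H_{kj}=\overline{a_{kj}H}$ is infinite dimensional, and $B_{kj}$ acts irreducibly on it.

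Choose isometries $v_{kj}:\C^{n_k}\to H_{kj}$ and put $\rho_{kj}(x)=v_{kj}^*xv_{kj}$. By Kadison's transitivity theorem, $\rho_{kj}$ restricts to a $\ast$-homomorphism from $B_{kj}\cap\{v_{kj}v_{kj}^*\}'$ onto $M_{n_k}$. Let $\iota_{kj}$ be a lifting of norm at most $2$. Note that $\rho_{kj}$ vanishes on all the other algebras $B_{k'j'}$.

Let $(x_i)$ be dense in $A$. By compactness, for each $k$ there are $j(k)\ne j'(k)$ such that $\rho_k=\rho_{k,j(k)}-\rho_{k,j'(k)}$ satisfies $\|\rho_k(x_i)\|\le1/k$ for $i\le k$. (This is the familiar device from the proof of Sobczyk's theorem.) Then $\rho=(\rho_k)_k$ maps $A$ into $Y$, and $\iota(y)=\sum_k\iota_{k,j(k)}(y_k)$ maps $Y$ into $A$. Both have norm at most $2$, and $\rho\iota=\id_Y$. Thus $Y$ is isomorphic to a complemented subspace of $A$.

Apply this to $c_0(Y)$ in place of $Y$. For some space $X$ we get $A\cong X\oplus c_0(Y)\cong X\oplus c_0(Y)\oplus Y\cong A\oplus Y$.
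\end{proof}

\subsection{Proof of Theorem \ref{thm_criterion}}
We follow the stabilization method of Johnson, Rosenthal and Zippin \cite{JRZ}, which is also used in \cite{JNRX}. All bounds below depend only on $c$. After discarding every other index, we may assume that \eqref{eq_comm} holds for all $l>k$.

Let $X=A\oplus(\bigoplus_kG_k)_{c_0}$ and $S_k=\alpha_k\beta_k$. Define $J_k:G_k\to A\oplus G_k$ and $L_k:A\oplus G_k\to G_k$ by
\[J_ky=(\beta_k(2-S_k)y,\,(1-S_k)y),\qquad L_k(x,y)=\alpha_kx+(1-S_k)y.\]
Then $L_kJ_k=S_k(2-S_k)+(1-S_k)^2=1$. Let $P_k$ be the projection on $X$ which equals $J_kL_k$ on $A\oplus G_k$, the identity on $G_j$ for $j<k$, and $0$ on $G_j$ for $j>k$. These projections are uniformly bounded, and $R_k=P_kX$ is uniformly isomorphic to $(G_1\oplus\dots\oplus G_k)_\infty$. On $A\oplus G_k$ we have
\[P_k(x,y)=\big(x-(1-T_k)^2x+(1-T_k)(2-T_k)\beta_ky,\ \alpha_k(1-T_k)x+(1-S_k)^2y\big).\]
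It follows that $P_k\to\id_X$ pointwise.

Let $l>k$. The range of $P_k$ lies in $\beta_k(G_k)\oplus G_1\oplus\dots\oplus G_k$, which $P_l$ fixes by \eqref{eq_comm}. The range of $1-P_l$ lies in $(1-T_l)A\oplus\bigoplus_{j\ge l}G_j$, which $P_k$ annihilates by \eqref{eq_comm}. Thus $P_kP_l=P_lP_k=P_k$. Setting $P_0=0$, the spaces $D_k=(P_k-P_{k-1})X$ therefore form a finite dimensional decomposition of $X$.

Consequently $X'=X\oplus(\bigoplus_kR_{k-1})_{c_0}$ has the finite dimensional decomposition $(D_k\oplus R_{k-1})_k$, whose $k$th summand is uniformly isomorphic to $R_k$. The matrix units of a direct sum of matrix algebras, ordered block by block and row by row, form a basis with constant at most $2$. So the summands have bases with uniformly bounded constants, and their concatenation is a basis of $X'$. Finally, $X'\cong A\oplus Y$ for a $c_0$-sum $Y$ of matrix algebras, and $A\oplus Y\cong A$ by Lemma \ref{lem_absorb}. \hfill$\square$

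\section{Radial Multipliers on $O_F^+$ and $U_F^+$}\label{sec_mult}

Let $K=SU_q(2)$ and $Q=q^2$. We use the following standard facts; see \cite[Chapter 4]{KS} and \cite[Section 1]{DFY}. The fundamental matrix of $K$ is $\left(\begin{smallmatrix}\alpha&-q\gamma^*\\ \gamma&\alpha^*\end{smallmatrix}\right)$. With $Z=\gamma^*\gamma=\gamma\gamma^*$,
\[\alpha\gamma=q\gamma\alpha,\quad\alpha\gamma^*=q\gamma^*\alpha,\quad\alpha^*\alpha=1-Z,\quad\alpha\alpha^*=1-QZ.\]
We have $\sigma(\alpha)=Q^{-1}\alpha$, $\sigma(\alpha^*)=Q\alpha^*$ and $\gamma^i\alpha^j\in\mc A_{i+j}$. The counit is bounded on $C(K)$. The quantum dimensions are $d_n=\sum_{i+j=n}|q|^{i-j}$.

For $Q<1$, put $(Q)_k=\prod_{r=1}^k(1-Q^r)$, and let $\binom ik_Q$ be the Gaussian binomial coefficient. In this case $C^*(\alpha)$ acts faithfully on $\ell^2$ by $\alpha e_m=\sqrt{1-Q^m}e_{m-1}$, and $h$ is given on it by $(1-Q)\sum_mQ^m\langle\,\cdot\,e_m,e_m\rangle$. In terms of the matrix units $E_{ij}$ and the contraction $\Lambda=\mathrm{diag}((Q)_m^{1/2})$,
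\begin{equation}\label{eq_rep}
\alpha^{*i}Z^k\alpha^j=\Lambda\Big(\sum_{m\ge0}\frac{Q^{km}}{(Q)_m}E_{i+m,j+m}\Big)\Lambda.
\end{equation}

\subsection{The Orthogonal Case}
The upper bound rests on the following identity, whose right side does not involve $q$.

\begin{lem}\label{lem_identity}
Let $0<|q|\le1$ and $x\in\mc A_n\subset C(K)$. Then
\[\sum_{i+j=m}h(\chi_ix\chi_j)=\begin{cases}\epsilon(x)&\text{if }m-n\in\{0,2,4,\dots\},\\0&\text{otherwise.}\end{cases}\]
\end{lem}

\begin{proof}
We compute with formal power series in $z$. Put $\chi=\chi_1=\alpha+\alpha^*$ and $P(z)=1-z\chi+z^2$, so that $R(z):=P(z)^{-1}=\sum_kz^k\chi_k$. Let $s=|q|$, and let $\theta$ be the positive square root of $\sigma$. It is an automorphism of $\mc A$ with $\theta^{\pm1}(\chi)=s^{\mp1}\alpha+s^{\pm1}\alpha^*$. The relations give
\[\theta(\chi)+\theta^{-1}(\chi)=(s+s^{-1})\chi,\qquad\theta(\chi)\theta^{-1}(\chi)=\chi^2+(s-s^{-1})^2.\]
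Hence $\theta(P(z))\theta^{-1}(P(z))=P(sz)P(z/s)$. Taking inverses and using the fusion rules,
\[\theta^{-1}(R(z))\theta(R(z))=\sum_{i,j}s^{i-j}z^{i+j}\chi_i\chi_j=\frac1{1-z^2}\sum_kd_kz^k\chi_k.\]
Since $\chi_k=\chi_k^*$, \eqref{eq_schur} gives $h(x\theta(\chi_k))=\delta_{nk}\epsilon(x)/d_n$. Therefore
\[h(R(z)xR(z))=h\big(xR(z)\theta^2(R(z))\big)=\frac1{1-z^2}\sum_kd_kz^kh(x\theta(\chi_k))=\frac{z^n\epsilon(x)}{1-z^2}.\]
Now compare the coefficients of $z^m$.
\end{proof}

For the lower bound we recall the little $q$-Jacobi formula for the diagonal coefficients.

\begin{lem}\label{lem_y}
For $Q<1$, the element
\[y_{ij}=\sum_{k=0}^{\min(i,j)}(-1)^kQ^{k(k+1)/2}\binom ik_Q\binom jk_Q\alpha^{*(i-k)}Z^k\alpha^{j-k}\]
belongs to $\mc A_{i+j}$, and $\epsilon(y_{ij})=1$.
\end{lem}

\begin{proof}
The two terms of $\Delta(\gamma)=\alpha^*\otimes\gamma+\gamma\otimes\alpha$ commute up to the factor $Q$. So do those of $\Delta(\alpha)=-q\gamma^*\otimes\gamma+\alpha\otimes\alpha$. By the $Q$-binomial formula, $\Delta(\gamma^i\alpha^j)$ equals
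\[\sum_{k,l}\binom ik_Q\binom jl_Q(-q)^lq^{kl}\,\alpha^{*(i-k)}\gamma^k\gamma^{*l}\alpha^{j-l}\otimes\gamma^{i-k+l}\alpha^{j+k-l}.\]
This tensor lies in $\mc A_{i+j}\otimes\mc A_{i+j}$, and $y_{ij}$ is the coefficient of $\gamma^i\alpha^j$ in its second leg. Finally, $\epsilon(\alpha)=1$ and $\epsilon(Z)=0$.
\end{proof}

\begin{thm}\label{thm_orth}
Let $\G=O_F^+$.
\begin{enumerate}
\item For every $\varphi\in\mc S$, $\|T_\varphi\|_{cb}\le\|\varphi\|_{\mc S}$.
\item For $|z|<1$, $\|T_z\|=\|T_z\|_{cb}=\kappa(z)$.
\item If $|q|<1$, then $\|\varphi\|_{\mc S}\le C_q\|T_\varphi\|_{cb}$ for every sequence $\varphi$, where $C_q\to1$ as $q\to0$.
\end{enumerate}
\end{thm}

\begin{proof}
(1): We may take $\G=K$. Since the $\chi_i$ are orthonormal, the formula
\[\omega_0(x)=\sum_{i,j}(H_\varphi)_{ij}\langle x\chi_j,\chi_i\rangle\]
defines a normal functional on $L^\infty(K)$ of norm at most $\|H_\varphi\|_1$. For $x\in\mc A_n$ the sum involves finitely many diagonals of $H_\varphi$, so it converges absolutely. By Lemma \ref{lem_identity} and \eqref{eq_tel},
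\[\omega_0(x)=(\varphi(n)-c_+-c_-(-1)^n)\epsilon(x).\]
Thus $T_\varphi=c_+\id+c_-T_{(-1)^n}+(\id\otimes\omega_0)\Delta$, which gives (1).

(2): The map $T_\varphi$ preserves $C^*(1,\chi_1)\cong C([-2,2])$. Composing it with evaluation at $2$ gives the functional $\mu_n\mapsto(n+1)\varphi(n)$. If $\varphi$ decays exponentially, it follows that
\begin{equation}\label{eq_low}
\|T_\varphi\|\ge\Big\|\sum_n(n+1)\varphi(n)\mu_n\Big\|_{L^1},
\end{equation}
where the norm is taken for the semicircle law. For $\varphi(n)=z^n$, the function on the right is $(1-z^2)(\sum_kz^k\mu_k)^2$, whose $L^1$-norm is $\kappa(z)$. Combine this with (1).

(3): Take $\G=K$, and consider the linear map $\Gamma(E_{ij})=y_{ij}-y_{i+1,j+1}$ from the finitely supported matrices to $C^*(\alpha)$. By \eqref{eq_rep},
\[y_{ij}=\Lambda\Big(\sum_{k,m}\frac{(-1)^kQ^{k(k+1)/2+km}}{(Q)_m}\binom ik_Q\binom jk_QE_{i-k+m,j-k+m}\Big)\Lambda.\]
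The terms with $k=0$ contribute to $\Gamma(E_{ij})$ the operator
\[\Lambda\Big(\sum_{m\ge0}\Big(\frac1{(Q)_m}-\frac1{(Q)_{m-1}}\Big)E_{i+m,j+m}\Big)\Lambda,\qquad\text{where }\frac1{(Q)_{-1}}=0.\]
Here the coefficients are positive, with sum $1/(Q)_\infty$. For $k\ge1$, the map $E_{ij}\mapsto\binom ik_Q\binom jk_QE_{i-k+m,j-k+m}$ is a two-sided multiplication by weighted shifts, so its norm is at most $(Q)_\infty^{-2}$. The same holds with $(i+1,j+1)$ in place of $(i,j)$ on the right. Hence
\[\|\Gamma\|\le C_q:=\frac1{(Q)_\infty}+\frac2{(Q)_\infty^3}\sum_{k\ge1}\frac{Q^{k(k+1)/2}}{1-Q^k}.\]

Suppose that $T_\varphi$ is bounded, and put $\omega=\epsilon\circ T_\varphi$. By Lemma \ref{lem_y}, $\omega(\Gamma(E_{ij}))=(H_\varphi)_{ij}$. Thus $\varphi\in\mc S$, and the proof of (1) gives $\omega=c_+\epsilon_++c_-\epsilon_-+\omega_0$, where $\epsilon_+=\epsilon$ and $\epsilon_-=\epsilon\circ T_{(-1)^n}$. Since $\omega_0\circ\Gamma=\omega\circ\Gamma$, we have $\|H_\varphi\|_1\le C_q\|\omega_0\|$.

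The characters $\epsilon_\pm$ send $\chi_1$ to $\pm2$, and the law of $\chi_1$ has no atoms. So their central supports in $C(K)^{**}$ are orthogonal to each other and to that of $\omega_0$. Therefore $|c_+|+|c_-|+\|\omega_0\|=\|\omega\|\le\|T_\varphi\|_{cb}$, and (3) follows.
\end{proof}

\begin{rem}
The restriction $|q|<1$ in (3) is necessary. If $|q|=1$, the sequence $\varphi(n)=\mu_n(0)/(n+1)$ defines a completely positive multiplier by \cite[Theorem 3.7]{Br}. The diagonal of $H_\varphi$ is not absolutely summable, so $\varphi\notin\mc S$.
\end{rem}

\subsection{The Unitary Case}
Here there is no exceptional value of $q$.

\begin{thm}\label{thm_unit}
For every $F\in GL_N(\C)$, $N\ge2$, and every sequence $\varphi$, the multiplier $T_\varphi$ on $C(U_F^+)$ satisfies
\[\tfrac15\|\varphi\|_{\mc S}\le\|T_\varphi\|_{cb}\le C_q\|\varphi\|_{\mc S}.\]
The constant $C_q$ can be taken absolute if $N\ge3$ or $F=1$.
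\end{thm}

\begin{proof}[Proof of the lower bound]
We adapt the Toeplitz algebra argument of \cite{HSS}. Arrange that $\rho_1$ is the smallest of the numbers in \eqref{eq_schur} for the fundamental matrix. Then $\lambda=\rho_1/d\le1/2$. Let $s_1,\dots,s_N$ be Cuntz isometries, and put $W=\sum_is_i\otimes u_{i1}$. Then $W^*W=1$ and $(\id\otimes h)(WW^*)=\lambda$. So $W$ is a proper isometry, and $C^*(W)$ has a character $\pi$ with $\pi(W)=1$.

Put $x_{ij}=W^{i-1}(WW^*-\lambda)W^{*(j-1)}$ for $i,j\ge1$, and $x_{ij}=W^iW^{*j}$ otherwise. By the fusion rules, the coefficients of $x_{ij}$ belong to the corepresentation labeled $u^i\bar u^j$. Hence $(\id\otimes T_\varphi)x_{ij}=\varphi(i+j)x_{ij}$. The $x_{ij}$ span a dense subspace of $C^*(W)$, so $\omega=\pi\circ(\id\otimes T_\varphi)$ is a functional on $C^*(W)$ of norm at most $\|T_\varphi\|_{cb}$.

The elements $e_{ij}=W^i(1-WW^*)W^{*j}$ are matrix units. Thus the matrix $D=[\omega(e_{ij})]$ satisfies $\|D\|_1\le\|\omega\|$. We have
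\[x_{ij}-x_{i+1,j+1}=\begin{cases}e_{ij}-\lambda e_{i-1,j-1}&\text{if }i,j\ge1,\\ e_{ij}+\lambda x_{ij}&\text{otherwise,}\end{cases}\]
and $\pi(x_{ij})$ equals $1-\lambda$ and $1$ in these two cases. Applying $\omega$ gives $(1-\lambda)H_\varphi=D-\lambda SDS^*$, where $S$ is the unilateral shift. So $\|H_\varphi\|_1\le3\|T_\varphi\|_{cb}$. Finally, $|c_\pm|\le\|\varphi\|_\infty\le\|T_\varphi\|_{cb}$.
\end{proof}

For the upper bound we use \eqref{eq_embed}. This requires a weighted refinement of Theorem \ref{thm_orth}(2). For the rest of the section, $0<q\le1$ and $\mc H=L^2(K)$.

\begin{notat}
Call $(n,a,b)$ \textit{admissible} if $p_b\mc A_np_a\ne0$, that is, if $|a-b|\le n\le a+b$ and $n\equiv a+b\pmod2$. For such a triple put
\[v=(a+b-n)/2\le\min(a,b).\]
A \textit{kernel} is a function $k$ on admissible triples. Let $\kn k\in[0,\infty]$ be the completely bounded norm of the map $S_k:\mc A\to B(\mc H)$ given by
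\[p_bS_k(x)p_a=k(n,a,b)\,p_bxp_a\qquad(x\in\mc A_n).\]
This norm is unchanged when $k$ is replaced by $\overline{k(n,b,a)}$. By Theorem \ref{thm_orth}(1),
\begin{equation}\label{eq_rules}
\kn{\varphi(n)f(a)g(b)k}\le\|\varphi\|_{\mc S}\|f\|_\infty\|g\|_\infty\kn k.
\end{equation}
For $|z|<1$, put $w(a)=(1-|z|^{2a})^{1/2}$, and define
\[k_z(n,a,b)=\frac{z^n-z^{a+b}}{w(a)w(b)}\qquad(a,b\ge1).\]
If $ab=0$ the numerator vanishes, and we set $k_z=0$.
\end{notat}

\begin{prop}\label{prop_weight}
For $0<q\le1$ and $|z|<1$, $\kn{k_z}\le C_q\kappa(z)$.
\end{prop}

We prove this in \S\ref{sec_qsmall} and \S\ref{sec_qone}. First we explain how it is used. The decomposition below is in the spirit of \cite{RX,HM}.

\begin{prop}\label{prop_free}
On $C(U_{F_q}^+)$ we have $\|T_z\|_{cb}\le1+\kn{k_z}$.
\end{prop}

\begin{proof}
We work in $C(\T)*_{\mathrm{red}}C(K)$, acting on its GNS space $\mc F$. Consider reduced words whose letters are nontrivial characters of $\T$ and elements of the spaces $\mc A_k$, $k\ge1$. Call the latter $K$-letters. Let $L$ be the total length of the $K$-letters of a word. We regard $L$ also as an operator on $\mc F$, and we let $T_z$ multiply each word by $z^L$. This extends the multiplier on $C(U_{F_q}^+)$.

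Let $\mc F'$ and $\mc F''$ be the closed spans of the words which do not end, respectively do not begin, with a $K$-letter. Both contain the empty word. Under the identification $\mc F=\mc F'\otimes\mc H$, each word acts as an element of the algebraic tensor product of $B(\mc F')$ and $\mc A$, as one checks on single letters. Define $J_z:\mc F\to\mc F'\otimes\mc H\otimes\mc F''$ by
\[J_z\eta=\sum z^{L(\eta')}\,\eta'\otimes w(\ell)\eta_0\otimes\eta'',\]
summing over the factorizations $\eta=\eta'\eta_0\eta''$ in which $\eta_0$ is a $K$-letter. The terms are orthogonal, and their squared norms telescope. So $J_z^*J_z=1-|z|^{2L}\le1$. It is therefore enough to prove that
\begin{equation}\label{eq_free}
T_z(x)-z^Lxz^L=J_{\bar z}^*\big((\id\otimes S_{k_z})(x)\otimes1\big)J_z.
\end{equation}
Let $x$ be a word with $L(x)=n$, and call the two sides $\Theta$ and $\Xi$. We show that $\langle\Theta\eta,\xi\rangle=\langle\Xi\eta,\xi\rangle$ for all words $\eta,\xi$, by induction on the number of letters of $\eta$.

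Suppose first that one of $\eta,\xi$ is empty, or that their last letters come from different algebras. Then $\langle\Xi\eta,\xi\rangle=0$ by the definition of $J_z$. Also $\eta\sigma(\xi^*)$ is a reduced word. Hence $\langle x\eta,\xi\rangle=h(x\eta\sigma(\xi^*))$ vanishes unless $n=L(\eta)+L(\xi)$, and so $\langle\Theta\eta,\xi\rangle=0$.

Now let $\eta=\eta'\eta_0$ and $\xi=\xi'\xi_0$, with last letters in the same algebra $B$. Put $m=L(\eta')+L(\xi')$ and $y=E_B(\xi'^*x\eta')$, where $E_B$ is the canonical expectation. For a letter $b\in B$ we have $h(by)=h(x\eta'\sigma(b)\sigma(\xi'^*))$, which vanishes unless $L(b)=n-m$. Thus $z^mT_z(y)=z^mh(y)+z^n(y-h(y))$. Since $\langle x\eta,\xi\rangle=\langle y\eta_0,\xi_0\rangle$ and $h(y)=\langle x\eta',\xi'\rangle$, we obtain
\[\langle\Theta\eta,\xi\rangle=\langle\Theta\eta',\xi'\rangle\langle\eta_0,\xi_0\rangle+z^m\langle(T_z(y)-z^Lyz^L)\eta_0,\xi_0\rangle.\]
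The last term is $0$ if $B=C(\T)$. If $B=C(K)$, it equals $z^m\langle S_{k_z}(y)w(\ell)\eta_0,w(\ell)\xi_0\rangle$, and $y$ is the slice of $x$ by the vectors $\eta',\xi'\in\mc F'$.

The operator $\Xi$ satisfies the same recursion. The factorizations with nonempty tail $\eta''$ give $\langle\Xi\eta',\xi'\rangle\langle\eta_0,\xi_0\rangle$, and the one with empty tail, if it exists, gives the last term. This proves \eqref{eq_free}.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm_unit}]
We may take $F=F_q$. The two propositions give $\|T_z\|_{cb}\le C_q\kappa(z)$. Integrate this against the measure in Theorem \ref{thm_HSS}. If $N\ge3$ or $F=1$, then $q\le(3-\sqrt5)/2$ or $q=1$, which gives the last assertion.
\end{proof}

\subsubsection{The Case $q<1$}\label{sec_qsmall}
The number $v$ plays the role of a Gromov product. The next lemma is an analogue of the uniform bounds in Ozawa's work on hyperbolic groups \cite{Oz}. The operators $M_c$ in its proof are those of \cite[Section 4]{Fr}.

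\begin{lem}\label{lem_gromov}
For $q<1$ and all integers $c\ge1$, $\kn{1_{v\ge c}}\le C_q$.
\end{lem}

\begin{proof}
Put $v'=v+n$. Let $g_c(t)=(Q)_t/(Q)_{t-c}$ for $t\ge c$, and $g_c(t)=0$ for $t<c$. We first show that $\kn{g_c(v)}\le C_q$.

For an admissible triple, put $i=v'-b$ and $j=v'-a$, so that $i+j=n$. Let $I(a,b)=\langle y_{ij}\alpha^a,\alpha^b\rangle$. From \eqref{eq_rep} and the $Q$-binomial series,
\[h(\alpha^{*m}Z^k\alpha^m)=(1-Q)Q^m\frac{(Q)_m(Q)_k}{(Q)_{m+k+1}}.\]
Inserting the formula of Lemma \ref{lem_y} gives
\begin{align*}
I(a,b)&=\frac{(1-Q)Q^{v'}}{(Q)_{v'+1}}\sum_k(-1)^kQ^{k(k-1)/2}\binom ik_Q\binom jk_Q(Q)_k(Q)_{v'-k}\\
&=(1-Q)Q^{v'+ij}\frac{(Q)_a(Q)_b}{(Q)_v(Q)_{v'+1}}.
\end{align*}
Indeed, the sum equals $(Q)_{v'}\,{}_2\phi_1(Q^{-i},Q^{-j};Q^{-v'};Q,Q^{n-v'})$, which the $q$-Chu--Vandermonde formula \cite[(II.7)]{GR} evaluates as $Q^{ij}(Q)_a(Q)_b/(Q)_v$.

Define $M_c:\mc H\otimes\mc A_c\to\mc H$ by $M_c(\eta\otimes\xi)=p_{k+c}(\eta\xi)$ for $\eta\in\mc A_k$. This map intertwines the left and right coactions of $K$. Both coactions are unitary, so $M_c^*$ intertwines them too. The vector $\alpha^a$ has extreme left and right weights, and $\|\alpha^a\|^2=q^a/d_a$. Hence, for $a\ge c$,
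\[M_c^*\alpha^a=m_a\,\alpha^{a-c}\otimes\alpha^c,\qquad m_a=\frac{d_{a-c}d_c}{d_a}\in\Big[1,\frac1{1-Q}\Big].\]
As $\mc A_a$ is an irreducible bicomodule, $M_cM_c^*=m_a$ on $\mc A_a$. Thus $\Psi(x)=M_c(x\otimes1)M_c^*$ satisfies $\|\Psi\|_{cb}\le(1-Q)^{-1}$.

The map $x\otimes\eta\mapsto\Psi(x)\eta$ is also a bicomodule map, and the fusion rules are multiplicity free. So $\Psi=S_k$ for some kernel $k$, which vanishes if $v<c$. For $v\ge c$, we evaluate $k$ on $y_{ij}$, $\alpha^a$ and $\alpha^b$:
\[k=m_am_b\frac{q^c}{d_c}\,\frac{I(a-c,b-c)}{I(a,b)}=f(a)f(b)\,g_c(v)\,g_c(v'+1),\]
where $f(a)=m_a(q^cd_c)^{-1/2}/g_c(a)\ge(1-Q)^{1/2}$. By \eqref{eq_rules},
\[\kn{g_c(v)g_c(v'+1)}\le(1-Q)^{-2}.\]
Now
\[g_c(v'+1)=\prod_{r=2}^{c+1}\big(1-Q^rq^{a-c}q^{b-c}q^n\big).\]
Since $\kappa(q)=1$, multiplication by $q^{a-c}q^{b-c}q^n$ is a contraction on the kernels supported in $\{a,b\ge c\}$. Inverting each factor by a Neumann series gives $\kn{g_c(v)}\le(1-Q)^{-2}(Q)_\infty^{-1}$.

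To finish, the $Q$-binomial theorem gives
\[1_{v=c}=\sum_{j\ge0}\frac{(-1)^jQ^{j(j-1)/2}}{(Q)_c(Q)_j}\,g_{c+j}(v),\]
so $\kn{1_{v=c}}\le C_q$. Moreover,
\[1_{v\ge c}=g_c(v)+\sum_{t\ge0}(1-g_c(c+t))1_{v=c+t},\]
and $0\le1-g_c(c+t)\le Q^{t+1}/(1-Q)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_weight} for $q<1$]
Summing a geometric series,
\[z^n-z^{a+b}=(1-z^2)\sum_{c\ge1}z^{a-c}z^{b-c}1_{v\ge c}.\]
Let $B_c=\sum_{a\ge c}z^{a-c}w(a)^{-1}p_a$. Then
\[S_{k_z}(x)=(1-z^2)\sum_{c\ge1}B_cS_{1_{v\ge c}}(x)B_c.\]
Since $\sum_cB_c^*B_c=\sum_cB_cB_c^*\le(1-|z|^2)^{-1}$, Lemma \ref{lem_gromov} gives the result.
\end{proof}

\subsubsection{The Case $q=1$}\label{sec_qone}
Now $K=SU(2)$. We replace Lemma \ref{lem_gromov} by an estimate on dyadic blocks.

\begin{lem}\label{lem_block}
Let $1\le A\le B$ be integers, and let $\beta$ be the indicator function of $\{a\le2A,\ B\le b\le2B\}$. If $|\re\zeta|\le1/A$, then
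\[\kn{\beta\,(e^{2\zeta v}-1)}\le C|\zeta|A.\]
\end{lem}

\begin{proof}
It suffices to show that
\begin{equation}\label{eq_block}
\kn{\beta\,e^{\zeta(b-n)}}\le C(1+|\zeta|A).
\end{equation}
Indeed, $e^{\zeta a}$ is bounded on the support of $\beta$, so the same bound then holds for $\beta e^{2\zeta v}$. This proves the lemma for $|\zeta|\ge1/A$, and the Schwarz lemma gives it for $|\zeta|\le1/A$.

If $B\le10A$, then $n\le22A$ on the support of $\beta$. In this case \eqref{eq_block} follows from \eqref{eq_rules} and Lemma \ref{lem_smooth} with $r=A$. So assume that $B>10A$.

\smallskip
\textit{Step 1: a dilation.} Define an isometry $V:\mc H\to\mc H\otimes\mc H$ by $Vf(r,s)=f(rs^{-1})$. It satisfies $Vp_a=(1\otimes p_a)V$. We let central functions $\xi$ act on $\mc H$ by multiplication. Then
\begin{equation}\label{eq_V1}
V^*(x\otimes\xi)V=\frac{h(\xi\chi_n)}{n+1}\,x\qquad(x\in\mc A_n).
\end{equation}
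For $\xi=\sum_k\xi_k\chi_k$, the operator $V^*(1\otimes\xi^*p_c\xi)V$ commutes with left and right translations. On $\mc A_b$ it is therefore the scalar
\begin{equation}\label{eq_V2}
\frac{\Tr(p_b\xi^*p_c\xi)}{(b+1)^2}=\frac{c+1}{b+1}\sum_{k:\,(k,b,c)\text{ admissible}}\frac{|\xi_k|^2}{k+1}.
\end{equation}
The trace is computed from the integral kernel $(b+1)\chi_b(s^{-1}s')$ of $p_b$. The last sum has $\min(b,c)+1$ terms.

\smallskip
\textit{Step 2: a commutator identity.} Put $z=e^{-\zeta}$ and $t_0=z+z^{-1}$. Let $m$ be the integer part of $\min(A,1/|\zeta|)$, or $m=1$ if $|\zeta|>1$. Then $A/m\le C(1+|\zeta|A)$. We also have
\begin{equation}\label{eq_der}
|\mu_m'(t_0)|\ge m^3/C.
\end{equation}
This is clear for $m=1$. Otherwise $m|\zeta|\le1$, and differentiating $\mu_m(2\cosh\zeta)=\sum_j\cosh(j\zeta)$, where $j=-m,-m+2,\dots,m$, gives
\[\mu_m'(t_0)=\frac\zeta{2\sinh\zeta}\sum_jj^2\,\frac{\sinh(j\zeta)}{j\zeta}.\]
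Now \eqref{eq_der} follows because $|\sinh t/t-1|<1/5$ for $|t|\le1$.

Let $R=\sum_{k\le10B}z^k\chi_k$. Let $\pi$ be the polynomial $(\mu_m(t)-\mu_m(t_0))/(t-t_0)$, of degree $m-1$, evaluated at $t=\chi_1$. Write $\equiv$ for equality modulo the span of the $\chi_k$ with $k>9B$. Since $(\chi_1-t_0)R+z^{-1}$ is a combination of $\chi_{10B}$ and $\chi_{10B+1}$, we have
\[(\chi_m-\mu_m(t_0))R\equiv-z^{-1}\pi,\qquad\pi R\equiv\mu_m'(t_0)R+\pi_1,\]
where $\pi_1$ is a polynomial in $\chi_1$ of degree less than $m$.

Put $p=\sum_{c\le4A}p_c$, and let $a\le2A$ and $B\le b\le2B$. The fusion rules give $p_b\pi p=0$ and $p\pi p_a=\pi p_a$. They also give $p_b\chi_kp=p\chi_kp_a=0$ for $k>9B$. Replacing $\chi_m$ by $\chi_m-\mu_m(t_0)$ in the commutator, we get
\[p_bR[\chi_m,p]Rp_a=z^{-1}p_b\pi Rp_a.\]
For such $a,b$, an admissible $n$ satisfies $m\le n\le3B$. By \eqref{eq_V1},
\begin{equation}\label{eq_wr}
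p_bV^*(x\otimes R[\chi_m,p]R)Vp_a=z^{-1}\mu_m'(t_0)\frac{z^n}{n+1}\,p_bxp_a\qquad(x\in\mc A_n).
\end{equation}

\textit{Step 3: the estimate.} Let $e=\sum_{4A-m<c\le4A+m}p_c$. Then $[\chi_m,p]=e[\chi_m,p]e$, and this operator has norm at most $4m$. We apply \eqref{eq_V2} to each of the $2m$ values of $c$. For $a\le2A$, the admissible $k$ satisfy $A<k\le7A$. Hence
\[\Big\|(1\otimes eR)V\sum_{a\le2A}p_a\Big\|^2\le Cm.\]
For $B\le b\le2B$, there are $c+1\le6A$ admissible $k$, and they satisfy $|k-b|\le5A$ and $k\ge B/2$. Hence
\[\Big\|\sum_{B\le b\le2B}z^{-b}p_bV^*(1\otimes Re)\Big\|^2\le CmA^2/B^2.\]
Together with \eqref{eq_der} and \eqref{eq_wr}, these bounds give
\[\kn{\beta z^{n-b}/(n+1)}\le CA/(mB).\]
By Lemma \ref{lem_smooth}, the sequence $n+1$ agrees for $n\le3B$ with a sequence of $\mc S$-norm at most $CB$. So \eqref{eq_rules} yields $\kn{\beta z^{n-b}}\le CA/m$, and \eqref{eq_block} follows.
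\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_weight} for $q=1$]
By \eqref{eq_rules}, $\kn{z^n-z^{a+b}}\le2\kappa(z)$. This settles the case $|z|\le1/e$, where $w(a)$ is bounded below for $a\ge1$. Since $k_{-z}=(-1)^{a+b}k_z$, we may now assume that $z=e^{-\zeta}$, with $|\mathrm{Im}\,\zeta|\le\pi/2$ and $\re\zeta=1/r$ for some $r\ge1$. Then
\[|\zeta|r\le C\kappa(z),\qquad w(a)^{-1}\le C\max(1,\sqrt{r/a})\quad(a\ge1).\]
Divide the positive integers into the intervals $I_j=[2^j,2^{j+1})$. On the union of the blocks $I_j\times I_l$ with $2^j,2^l>r$, the weights are bounded below. So this part of $k_z$ has norm at most $C\kappa(z)$.

Next let $A=2^j\le r$ and $B=2^l\ge A$. As $z^n-z^{a+b}=z^{a+b}(e^{2\zeta v}-1)$, Lemma \ref{lem_block} bounds the norm of $k_z$ on $I_j\times I_l$ by
\[C|\zeta|A\,e^{-B/r}\sqrt{r/A}\,\max(1,\sqrt{r/B})\le C\kappa(z)\,2^{-(l-j)/2}.\]
The same bound holds on $I_l\times I_j$ by symmetry. Blocks with a given value of $l-j$ have orthogonal domains and orthogonal ranges, so the norm of their sum is the supremum of their norms. Summing over $l-j$ completes the proof.
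\end{proof}

\section{The Reduced C$^\ast$-Algebras and Schauder Bases}\label{sec_app}

We first record the growth of the length projections $T_{\delta_n}$.

\begin{cor}\label{cor_proj}
Let $n\ge1$. On every $C(O_F^+)$,
\[\tfrac2\pi(n+1)\le\|T_{\delta_n}\|\le\|T_{\delta_n}\|_{cb}\le2n.\]
On every $C(U_F^+)$, we have $\frac15(n+1)\le\|T_{\delta_n}\|_{cb}\le C_qn$.
\end{cor}

\begin{proof}
The matrix $H_{\delta_n}$ is the difference of two disjoint antidiagonals of ones, with $n+1$ and $n-1$ entries. So $n+1\le\|\delta_n\|_{\mc S}\le2n$, and Theorems \ref{thm_orth} and \ref{thm_unit} apply. The remaining bound follows from \eqref{eq_low}, since
\[\|\mu_n\|_{L^1}\ge\frac2\pi\int_0^\pi\sin^2((n+1)t)\sin t\,dt\ge\frac2\pi.\qedhere\]
\end{proof}

\begin{rem}
These results contain the earlier approximation properties. For $0<r<1$, the map $T_r$ is unital and completely positive. In the orthogonal case this holds because $\|T_r\|_{cb}=1$. In the unitary case it then follows by taking a free product with the identity in \eqref{eq_embed}. By Corollary \ref{cor_proj}, the series $T_r=\sum_nr^nT_{\delta_n}$ converges in the completely bounded norm. Letting $r\to1$ recovers the Haagerup property and the completely contractive approximation property for all $F$, as in \cite{Br,Fr,DFY}.
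\end{rem}

\begin{thm}\label{thm_basis}
For every $N\ge2$, the C$^\ast$-algebras $C(O_N^+)$ and $C(U_N^+)$ have Schauder bases, with basis constants bounded independently of $N$. The same holds for $C^*_\lambda(\F_k)$, $2\le k<\infty$.
\end{thm}

\begin{proof}
The algebra $C(O_2^+)$ is separable and nuclear, so it has a basis by \cite{JNRX}. In the other cases we check the hypotheses of Theorem \ref{thm_criterion}, with $A=C(\G)$ and $M=L^\infty(\G)$.

The algebra $A$ is simple by \cite{Ba} for $U_N^+$, and by \cite{VV} for $O_N^+$ with $N\ge3$. The algebra $(M,h)$ is Connes embeddable by \cite{BCV} for $N\ne3$, and by \cite{Ch} for $N=3$.

Fix $\psi\in C_c^\infty(\R)$ with $\psi=1$ on $[0,1]$ and $\psi=0$ on $[2,\infty)$. Let $T_j$ be the radial multiplier with symbol $\psi(n/2^j)$. Expanding in an orthonormal basis of $\mc A$ adapted to the spaces $\mc A_n$ shows that $T_j$ has the form required in (1). Condition (3) holds by the choice of $\psi$. By Lemma \ref{lem_smooth} and Theorems \ref{thm_orth} and \ref{thm_unit}, the norms of the $T_j$ on $M$ are bounded by an absolute constant. Each element of $\mc A$ is fixed by $T_j$ for large $j$, which gives (2).

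For $\F_k$, use the same symbols and Theorem \ref{thm_HSS}. The algebra $C^*_\lambda(\F_k)$ is simple \cite{Po}, and $L(\F_k)$ is Connes embeddable because $\F_k$ is residually finite.
\end{proof}

\begin{rem}\label{rem_final}
We leave three questions open. First, the liftings in Lemma \ref{lem_factor} come with no uniform bound on their completely bounded norms, and we do not know whether the non-nuclear algebras above have completely bounded bases. Second, our construction of bases uses Connes embeddability, and we have not obtained bases for general $F$. Third, our upper bound in Theorem \ref{thm_unit} is finite for every $F$, but we have not shown that it stays bounded for $2\times2$ matrices $F$ as $q\uparrow1$.
\end{rem}

\end{document}
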